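# Enforcing a target flow without knowing the latencies: a proof from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskar, Ligett, Schulman and Swamy proved that tolls inducing a target multicommodity flow can be found with polynomially many equilibrium queries, without knowing the latency functions. We prove the exact and approximate forms of their theorem together, in half a page, by adding two equilibrium inequalities. The proof uses the same general ellipsoid theorem as theirs. In an optional section we replace that citation by elementary linear algebra.

## 1. The theorem

We use the model of [1]. A directed graph has $m$ edges and $k$ commodities $(s_i,t_i,d_i)$, with rational demands $d_i>0$ of total $D$. In formulas, a feasible multicommodity flow stands for its vector of total edge flows. A flow is *acyclic* if each commodity's support is acyclic; it then lies in $[0,D]^m$. The norm $\|\cdot\|$ is Euclidean.

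We are given the network, an integer $U$, and an acyclic feasible *target* $f^*$ whose entries are multiples of $1/U$. Let $L$ be the length of this input. The unknown latencies $l_e$ are *standard*. That is, they are polynomials of degree at most a known constant $r$, with coefficients in $[0,U]\cap\frac1U\mathbb Z$ and slope at least $1/U$ on $\mathbb R_+$. Write $l(g)=(l_e(g_e))_e$.

A feasible flow $g$ is an *$\varepsilon$-equilibrium* for tolls $\tau\in\mathbb R^m_+$ if the edge costs $c=l(g)+\tau$ satisfy
$$c\cdot g\le\sum_i d_i\bigl(\operatorname{dist}_c(s_i,t_i)+\varepsilon\bigr).$$
For $\varepsilon=0$ this defines the Wardrop equilibrium $f(\tau)$. Tolls $\tau$ *enforce* $f^*$ if $f(\tau)=f^*$. Given rational tolls, an *$\varepsilon$-oracle* returns an acyclic $\varepsilon$-equilibrium, of length polynomial in $L$ and in the lengths of $\tau$ and $\varepsilon$.

**Theorem.** *Let $\delta\ge0$ be rational and let $\varepsilon=\delta^2/(2UD)$. If $\delta=0$, assume that the latencies are linear. Given an $\varepsilon$-oracle, one can find tolls $\tau\ge0$ with*
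$$\|f(\tau)-f^*\|\le2\delta,$$
*or determine that no tolls enforce $f^*$. The running time and the number of queries are polynomial in $L$ and the length of $\delta$.*

The case $\delta=0$ is Theorem 3.2 of [1]. The case $\delta>0$ implies Theorem 3.6 of [1], which bounds only the maximum norm and assumes the finer accuracy $\delta^2/(KmkD)$, where $K\ge U$. (That accuracy is at most our $\varepsilon$ except in the trivial case $m=k=1$.) Our negative answer is the one that the proof in [1] establishes; see Remark 2.

## 2. Previous work and what is new

The only previous proof of the full theorem that I know is the original one [1]. It runs the ellipsoid method in dimension $(r+2)m$, guessing the latency coefficients along with the tolls. It needs two kinds of cuts, according to whether the guess makes $f^*$ an equilibrium, and finds them by path computations. The approximate case needs a second argument, using a sparse path decomposition and an averaging step that loses a factor $mk$.

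Roth, Ullman and Wu [2] search over tolls alone and allow more general latencies. They use Lagrangian duality and strong convexity, with the excess flow $f(\tau)-f^*$ as a supergradient of the dual. They enforce the target approximately. Their query count is polynomial in $1/\delta$ with inexact responses, and polynomial in $\log(1/\delta)$ with exact responses. This gives neither exact enforcement nor logarithmic dependence with an inexact oracle.

Adjusting tolls by the excess flow also underlies trial-and-error road pricing [3]. Adding two equilibrium inequalities is a classical device in sensitivity analysis [4].

**What is new.** We observe that the excess flow, even when it comes from an inexact oracle, *strictly separates the query from the polyhedron of enforcing tolls*, unless the query is already good enough. This one fact proves both cases with one algorithm. The proof has no guessed latencies, path computations, potential function or duality. It also improves the norm and the required oracle accuracy.

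Section 3 is the complete proof. Section 4 shows that the theorem can also be proved without citing the ellipsoid theorem, whose proof in [5] relies on lattice basis reduction. Neither section uses a result of [1] or [2].

## 3. The proof

Call a flow *pure* if it routes each commodity on one simple path. For costs $c\ge0$, the minimum of $c\cdot h$ over feasible flows $h$ is $\sum_i d_i\operatorname{dist}_c(s_i,t_i)$, and a pure flow attains it. So $g$ is an $\varepsilon$-equilibrium for $\tau$ exactly when
$$(l(g)+\tau)\cdot(g-h)\le\varepsilon D\tag{1}$$
for all feasible $h$, or equivalently for all pure $h$. In particular, the tolls enforcing $f^*$ form the polyhedron
$$T=\{\sigma\ge0:\ (l(f^*)+\sigma)\cdot(h-f^*)\ge0\ \text{ for all pure }h\}.\tag{2}$$
Each inequality in (2) is rational, with length at most a known polynomial in $L$.

**Lemma 1.** *Let $g$ be the oracle's answer to $\tau\ge0$.*

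* **Stop:** *If $\|g-f^*\|\le\delta$, then $\|f(\tau)-f^*\|\le2\delta$.*
* **Cut:** *Otherwise $(g-f^*)\cdot(\sigma-\tau)>\delta^2/(2U)\ge0$ for every $\sigma\in T$.*

*Proof.* Let $\sigma\ge0$ and $f=f(\sigma)$. By (1),
$$(l(g)+\tau)\cdot(g-f)\le\varepsilon D,\qquad (l(f)+\sigma)\cdot(f-g)\le0.$$
Adding these and using the slope bound gives
$$(g-f)\cdot(\sigma-\tau)\ \ge\ (l(g)-l(f))\cdot(g-f)-\varepsilon D\ \ge\ \frac{\|g-f\|^2-\delta^2/2}{U}.$$
Taking $\sigma=\tau$ gives $\|g-f(\tau)\|\le\delta$, and Stop follows. Taking $\sigma\in T$ gives Cut. ∎

We use the standard tool that [1] also cites.

> **Ellipsoid theorem** [5, Theorem 6.4.1]. Let $T\subseteq\mathbb R^m$ be a polyhedron defined by rational inequalities, each of length at most a known $\varphi$. Suppose that an oracle, given a rational $\tau$, either confirms $\tau\in T$ or returns a rational $u$ of polynomial length with $u\cdot(\sigma-\tau)>0$ for all $\sigma\in T$. Then one can find a point of $T$, or determine that $T=\emptyset$, in oracle-polynomial time in $m$ and $\varphi$.

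*Proof of the Theorem.* Run this algorithm on $T$, and treat each point $\tau$ that it proposes as follows.

1. If some $\tau_e<0$, answer with the $e$-th unit vector.
2. Otherwise query $\tau$ and receive $g$. If $\|g-f^*\|\le\delta$, halt and output $\tau$. If not, answer with $g-f^*$.

By Cut, every answer is valid, so the run ends in polynomial time. If we halt it, the output is correct by Stop. If it ends by itself, it has found enforcing tolls or shown that there are none. ∎

## 4. Optional: removing the ellipsoid theorem

We replace the citation by a least-squares search and, for $\delta=0$, a rounding step. The search is a relative of the ellipsoid method, analysed with the determinant argument of the second-order perceptron [6] and the online Newton step [7]. The rounding adapts the familiar purification of approximate solutions to linear programs.

### 4.1 Search

**Lemma 2.** *Let $N\ge2$ be an integer and let $z\in\mathbb R^m$ be unknown, with $\|z\|\le N$. Suppose that each point $x$ we propose is either accepted, or rejected with a rational vector $u$ satisfying*
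$$\|u\|\le N,\qquad u\cdot(z-x)\ge1.$$
*Then we can reach acceptance within $O(m^2\log^2(mN))$ proposals, in time polynomial in $m$, $\log N$ and the length of the answers.*

*Proof.* Choose an integer $n=O(m\log(mN))$ with $2^{n/4}>(5n^3N^4)^m$, and put $M=nN^2$. Start with $A=MI$ and $b=0$, and always propose $x=A^{-1}b$.

On receiving $u$, let $v=\kappa u$, where $\kappa$ is the largest positive integer for which $\eta:=v^{\top}A^{-1}v\le1/n$. The value $1$ qualifies because $A\succeq MI$. Since $2\kappa$ does not qualify, $\eta>1/(4n)$. Update
$$A'=A+vv^{\top},\qquad b'=b+(\lceil v\cdot x\rceil+M)\,v.$$
The next proposal is then $x'=x+\theta A'^{-1}v$, where $\theta=\lceil v\cdot x\rceil-v\cdot x+M\in[M,2M]$.

Put $\Phi=(z-x)^{\top}A(z-x)$ and $a=v\cdot(z-x)\ge\kappa$. Expanding, and using $A'\succeq A$, we get
$$\Phi'=\Phi+a^2-2\theta a+\theta^2v^{\top}A'^{-1}v\ \le\ \Phi+a(a-2M)+4M^2/n.\tag{3}$$

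We claim that in each round $t\le n^2$ we have $\Phi\le4tM^2/n$ and $a\le2M$. Initially $\Phi\le MN^2=M^2/n$. In any such round the first bound implies the second, because $a^2\le\eta\Phi\le4M^2$ by Cauchy–Schwarz. Then (3) gives the first bound for the next round, proving the claim.

Hence $\kappa\le2M$ and $\|v\|\le2MN$. After $n^2$ rejections, every eigenvalue of $A/M$ would be at most $1+4n^2MN^2\le5n^3N^4$. But each update multiplies $\det A$ by $1+\eta$, so
$$2^{n/4}\le\Bigl(1+\frac1{4n}\Bigr)^{n^2}\le\det(A/M)\le(5n^3N^4)^m.$$
This contradicts the choice of $n$.

Finally, $M\|z-x\|^2\le\Phi\le4nM^2$ gives $\|x\|\le3nN$. So the integers $\kappa$ and $\lceil v\cdot x\rceil$ have $O(\log(nN))$ bits. Thus $A$ and $b$ have polynomial length, and $x$ can be computed exactly by Gaussian elimination. ∎

### 4.2 The case $\delta>0$

Multiply the pure-flow inequalities in (2) by the integer $Q$ equal to $U^{r+2}$ times the product of the denominators of the demands. Together with $\sigma\ge0$, they become a system of integer *rows* $w\cdot\sigma\ge\beta$. We know each $w$, but in general not $\beta$.

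Let $\Delta$ be a known integer of polynomial length that bounds the absolute values of all subdeterminants of this system, including the right-hand sides. If $T\ne\emptyset$, then $T$ has a vertex $\sigma$, and $\sigma\in[0,\Delta]^m$ by Cramer's rule.

Apply Lemma 2 with
$$q=\lceil2U(mD+1)/\delta^2\rceil,\qquad z=q\sigma,\qquad N=\lceil m(q\Delta+D)\rceil.$$
If a proposal has $x_e\le-1$ or $x_e\ge q\Delta+1$, reject it with the $e$-th unit vector or its negative, respectively. Otherwise choose an integer point $y\in[0,q\Delta]^m$ with $\|y-x\|_\infty\le1$, and query $\tau=y/q$.

If Stop applies, accept and output $\tau$. If not, reject with $u=g-f^*$. This is a valid answer, since Cut gives
$$u\cdot(z-x)=q\,u\cdot(\sigma-\tau)+u\cdot(y-x)\ge q\delta^2/(2U)-mD\ge1.$$

All queries, and hence all answers, have polynomial length. If the run breaks one of the bounds $t\le n^2$, $\kappa\le2M$ or $\|x\|\le3nN$, then $\sigma$ cannot exist, and we report $T=\emptyset$.

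### 4.3 The case $\delta=0$

Put $\lambda=1+m\Delta^2$ and $C=m(2UD+U+\Delta)$. Run §4.2 with the exact oracle and tolerance $\delta'=1/(QC\lambda^{m+1})$. Unless it reports $T=\emptyset$, it finds $\tau\in[0,\Delta]^m$ whose equilibrium $g$ satisfies $\|g-f^*\|\le\delta'$.

Fix a pure flow $h$. Since the latencies are linear, the function $x\mapsto(l(x)+\tau)\cdot(h-x)$ is $C$-Lipschitz on $[0,D]^m$. It is nonnegative at $g$ by (1), so it is at least $-C\delta'$ at $f^*$. The following invariant therefore holds with $j=0$.

> The vector $\tau$ violates each row by at most $\alpha_j=\lambda^{j-m-1}$, and $w_1\cdot\tau,\dots,w_j\cdot\tau$ are integers for some known linearly independent rows $w_1,\dots,w_j$.

Given the invariant for some $j\le m$, we either finish or increase $j$. Note that $\alpha_j<1/\Delta$. Define the *gap* of a row to be $\lceil w\cdot\tau\rceil-w\cdot\tau$. We can compute gaps, and every violated row has gap in $(0,\alpha_j]$.

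**Find a row with gap in $(0,\alpha_j]$.** If some $\tau_e<0$, take the row $\sigma_e\ge0$. Otherwise query $\tau$ and receive $g$. If $g=f^*$, we are done. If not, then
$$(l(f^*)+\tau)\cdot(g-f^*)<(l(g)+\tau)\cdot(g-f^*)\le0.$$
Write the acyclic flow $g$ as a convex combination of at most $mk$ pure flows. To do this, repeatedly choose a path in each commodity's remaining support and subtract the largest possible multiple of the resulting pure flow. By the display, the row of one of these pure flows is violated. So by computing their gaps we find a row $w$ with gap $\gamma\in(0,\alpha_j]$.

**Close the gap.** Suppose $w$ were in the span of $w_1,\dots,w_j$. By Cramer's rule, $w\cdot\tau$ would have denominator at most $\Delta$, which contradicts $0<\gamma<1/\Delta$. So $w$ is independent of these rows.

Cramer's rule now gives a vector $p$ with $w\cdot p=1$ and $w_i\cdot p=0$ for $i\le j$, whose entries and common denominator are at most $\Delta$ in absolute value. Replace $\tau$ by $\tau+\gamma p$ and set $w_{j+1}=w$. The value of each row changes by at most $m\Delta^2\alpha_j$, so the invariant holds for $j+1$.

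There are at most $m$ independent rows, so within $m+1$ queries we reach $f(\tau)=f^*$. Each step multiplies the common denominator of $\tau$ by at most $\Delta$, so the running time is polynomial. ∎

## 5. Remarks

**1. Scope.** Beyond the existence of equilibria, Section 3 uses only two properties of the nonnegative latencies: the slope bound, and a known polynomial bound on the length of the rational vector $l(f^*)$. It applies to nonatomic congestion games, with strategies in place of paths. It also handles tolls restricted to a rational polyhedron $X$ given by a separation oracle: replace $T$ by $T\cap X$, and test $\tau\in X$ before querying. We do not address the separate results of [1] on atomic games, special networks or Stackelberg routing.

**2. The negative answer.** Theorem 3.6 of [1] ends with the words "or determine that no such tolls exist". Its cuts are justified for tolls that enforce $f^*$ exactly, so what it determines is that $T=\emptyset$, as we do. The stronger reading, that no tolls come within $2\delta$ in the maximum norm, is false, as the following example shows.

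Take edges $sa,sb,at,bt,ba$ and three parallel edges $ab$. Let $p=2\delta$. The target sends one commodity of demand $3p$ along $s,a,b,t$, split evenly over the parallel edges. It sends a second commodity of demand $3p$ along $s,b,a,t$. In Game 1 every latency is $x$. Game 2 adds $1/U$ to the latency of $sa$.

With $\delta=384$ and $K=U=10^4$, the accuracy prescribed in [1] is $2/U$. By (1), a $(1/U)$-oracle for Game 1 is a valid oracle for both games, so an algorithm may see the same answers in both.

No equilibrium uses both $ba$ and an edge $ab$, because distance from $s$ strictly increases along used edges. An equilibrium within $p$ of the target uses $ba$, so it satisfies $4p\ge f_{at}=f_{sa}+f_{ba}\ge4p$. This forces $f_{sa}=f_{ba}=2p$ and $f_{sb}=4p$.

Both routes to $a$ are used, so $\tau_{sa}-\tau_{sb}-\tau_{ba}$ must equal $4p$ in Game 1 and $4p-1/U$ in Game 2. In each game, putting that toll on $sa$ and $4p$ on $bt$ does bring the equilibrium within $p$ of the target. But no toll vector works in both games.
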